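# On the log-submodularity of projections of zonoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every zonoid $A$ in $\mathbb R^n$ satisfies $|A|\,|P_{E\cap F}A|\le |P_EA|\,|P_FA|$ whenever $E^\perp\subset F$ and $E\cap F$ is a line. The case $n=3$ is the theorem of Fradelizi, Madiman, Meyer and Zvavitch. The general case strengthens a recent inequality of Averkov, von Dichter and Soprunov, and the hypothesis on $E\cap F$ cannot be relaxed. When $E\cap F$ is a plane, or when $E$ and $F$ are hyperplanes, we show that the inequality holds for zonoids with a constant strictly smaller than the sharp constant for convex bodies. In particular, the best constant in the Plünnecke–Ruzsa inequality for zonoids in $\mathbb R^4$ lies between $16/15$ and $9/8$.

**Contents**

1. Introduction
2. Preliminaries on mixed volumes and zonoids
3. Equivalent forms of the projection inequality
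4. Subspaces meeting in a line
5. Subspaces with a larger intersection

## 1. Introduction

Information Theory has suggested many questions in Convex Geometry, with the logarithm of volume in the role of entropy (see [5]). For instance, the entropy of a subfamily of random variables is a submodular function of the subfamily. For Gaussian variables, this says that the volumes of the coordinate projections of an ellipsoid are log-submodular. General convex bodies do not have this property, and one may ask how much of it survives for zonoids, the limits of Minkowski sums of segments.

Fradelizi, Madiman, Meyer and Zvavitch [9] studied the conjecture that all zonoids $A,B,C$ in $\mathbb R^n$ satisfy the Plünnecke–Ruzsa type inequality
$$|A|\,|A+B+C|\le |A+B|\,|A+C|. \tag{1.1}$$
They showed it to be equivalent to the validity, for all zonoids $A$ and all subspaces $E,F$ with $E^\perp\subset F$, of the local Loomis–Whitney inequality
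$$|A|\,|P_{E\cap F}A|\le |P_EA|\,|P_FA|. \tag{1.2}$$
Here $P_E$ is the orthogonal projection onto $E$, and $|P_EA|$ is the volume in $E$. Their main theorem is (1.2) for two planes in $\mathbb R^3$; another proof appears in [3]. They also proved (1.2) for parallelotopes in any dimension. The conjecture was then disproved for every $n\ge4$ by Skorupinski [14] and, independently, by Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch [8].

Two positive results, valid for all zonoids in every dimension, are closest to this paper. Let $p,q\geq 1$ be the codimensions of $E,F$, and let $k=n-p-q=\dim(E\cap F)$. First, by [1], every convex body $A$ satisfies
$$|A|\,|P_{E\cap F}A|\le \frac{\binom{n-p}{k}\binom{n-q}{k}}{\binom nk}\,|P_EA|\,|P_FA|, \tag{1.3}$$
and the constant is sharp among convex bodies. It equals $1+pq/n$ when $k=1$. For two hyperplanes it equals $2(n-1)/n$, a case that goes back to [10, 7]. Second, Averkov, von Dichter and Soprunov [2] proposed the following extension of the three-dimensional theorem:
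$$|A|\,|P_{\{n\}}A|^{n-2}\le\prod_{i=1}^{n-1}|P_{\{i,n\}}A|, \tag{1.4}$$
where $P_S$ denotes the projection onto the coordinates in $S$. They proved it for zonoids in $\mathbb R^4$. The revised version of [2] contains a proof for all $n$, found by language models and communicated to the authors by D. Melyushchenkov and by W. Zhang and H. Ma.

Our main result, Theorem 4.3, is that **inequality (1.2) holds for all zonoids, in every dimension, as soon as $E\cap F$ is a line.** The dimensions of $E$ and $F$ are otherwise arbitrary. The case $k=0$ is trivial and there are counterexamples whenever $k\ge 2$. So, for proper subspaces with $E^\perp\subset F$, inequality (1.2) holds for all zonoids if and only if $\dim(E\cap F)\le1$.

Inequality (1.4) follows by applying the special case $\dim F=2$ repeatedly. The same special case gives
$$\frac{|A+B|}{|P_F(A+B)|}\ge\frac{|A|}{|P_FA|} \tag{1.5}$$
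for zonoids $A,B$ in $\mathbb R^n$ and any two-dimensional subspace $F$. For $n=3$, this is the projection form of the Dembo–Cover–Thomas monotonicity obtained in [9].

Our second goal is to measure how far (1.2) is from being true when $k\ge2$. Let $c_n(p,q)$ be the smallest factor on the right-hand side that makes (1.2) valid for all zonoids, and put $c_n=c_n(1,1)$. The conjecture (1.1) amounts to $c_n=1$. For $n\ge4$, we know of no earlier upper bound on $c_n$ better than $2(n-1)/n$, while the three counterexamples to (1.2) tabulated in [8] give ratios of at most $28/27$. Using the main theorem for the upper bounds, we prove
$$c_n(p,q)\le 1+\frac{pq}{2n}\qquad\text{when }k=2, \tag{1.6}$$
and
$$\max\left\{\frac{16}{15},\ \frac{\pi^2}{8}\cdot\frac{n-1}{n}\right\}\le c_n\le\frac{6(n-1)}{3n+4}\qquad\text{for } n\ge4. \tag{1.7}$$
In $\mathbb R^4$, this lowers the upper bound from $3/2$ to $9/8$, and we show that (1.1) also holds there with the factor $9/8$. We do not determine the exact value of $c_n$ for $n\ge4$.

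Section 2 fixes notation, and Section 3 restates the problem in terms of determinants and mixed volumes. Section 4 contains the main theorem and its consequences; the argument does not rely on the three-dimensional case. Section 5 is devoted to (1.6) and (1.7).

## 2. Preliminaries on mixed volumes and zonoids

The facts in this section are standard, see [13]. We write $[n]=\{1,\dots,n\}$, $V$ for the mixed volume and $A[m]$ for $m$ copies of $A$. The projection onto the zero subspace has volume $1$ by convention.

For a zonoid $A$ in $\mathbb R^n$ and a list of vectors $\mathbf u=(u_1,\dots,u_p)$, with $0\le p\le n$, put
$$D_A(\mathbf u)=\frac{n!}{(n-p)!}\,V(A[n-p],[0,u_1],\dots,[0,u_p]). \tag{2.1}$$
Thus $D_A(\emptyset)=|A|$. This quantity is continuous and translation invariant in $A$. It vanishes if $\mathbf u$ is linearly dependent, and it is positive if $\mathbf u$ is independent and $|A|>0$. If $\mathbf u$ is orthonormal, then $D_A(\mathbf u)=|P_{\mathbf u^\perp}A|$.

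For a zonotope $A=\sum_{i=1}^M[0,z_i]$, one has
$$D_A(\mathbf u)=\sum_{I\subset[M],\ |I|=n-p}|\det(\mathbf u,z_I)|, \tag{2.2}$$
where $z_I=(z_i)_{i\in I}$ is listed in increasing order of the indices. Consequently, for every zonoid $A$, every $T\in GL(n)$ and every $z\ne0$,
$$D_{TA}(T\mathbf u)=|\det T|\,D_A(\mathbf u),\qquad D_A(z,\mathbf u)=|z|\,D_{P_{z^\perp}A}(P_{z^\perp}\mathbf u), \tag{2.3}$$
the last term being computed in $z^\perp$.

An integrable random vector $Z$ defines a zonoid $A=\mathbb E[0,Z]$, with support function $x\mapsto\mathbb E\max(\langle x,Z\rangle,0)$. For this zonoid, (2.2) becomes
$$D_A(\mathbf u)=\frac1{(n-p)!}\,\mathbb E\,|\det(\mathbf u,Z_1,\dots,Z_{n-p})|, \tag{2.4}$$
where the $Z_j$ are independent copies of $Z$ (see also [15]).

We use Cauchy's formula $D_A(v)=\frac12\int_{\partial A}|\langle v,N\rangle|$, where $|A|>0$ and $N$ is the outer unit normal. We also use the Brunn–Minkowski inequality in the following form: for compact convex sets $K_i$, the function $t\mapsto|\sum_i t_iK_i|$ is log-concave on the nonnegative orthant.

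## 3. Equivalent forms of the projection inequality

The next proposition adapts equivalences from [9, Sections 3 and 5], keeping track of the constant and of the codimensions.

**Proposition 3.1.** *Let $p,q\ge1$, let $k=n-p-q\ge0$ and let $c>0$. The following are equivalent.*

1. *For every zonoid $A$ in $\mathbb R^n$ and all subspaces $E,F$ of codimensions $p,q$ with $E^\perp\subset F$,*
$$|A|\,|P_{E\cap F}A|\le c\,|P_EA|\,|P_FA|.$$
2. *For every zonoid $A$ in $\mathbb R^n$ and all lists $\mathbf u,\mathbf v$ of $p$ and $q$ vectors,*
$$|A|\,D_A(\mathbf u,\mathbf v)\le c\,D_A(\mathbf u)\,D_A(\mathbf v). \tag{3.1}$$
3. *For every zonoid $A$ and all lists of zonoids $\mathcal B=(B_1,\dots,B_p)$, $\mathcal C=(C_1,\dots,C_q)$ in $\mathbb R^n$,*
$$|A|\,V(A[k],\mathcal B,\mathcal C)\le c\,\frac{n!\,k!}{(n-p)!\,(n-q)!}\,V(A[n-p],\mathcal B)\,V(A[n-q],\mathcal C).$$

*Proof.* 1 $\Leftrightarrow$ 2: Choosing orthonormal bases $\mathbf u$ of $E^\perp$ and $\mathbf v$ of $F^\perp$, we see that statement 1 is (3.1) for orthonormal lists $(\mathbf u,\mathbf v)$. By (2.3), it extends to all independent lists. For dependent lists, the left-hand side of (3.1) is zero.

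2 $\Leftrightarrow$ 3: By (2.1), statement 2 is statement 3 for segments. Both sides of statement 3 are Minkowski additive and continuous in each $B_i$ and each $C_j$, so it extends from segments to zonoids. $\square$

The smallest such $c$ is $c_n(p,q)$. It is finite by (1.3), and the cube shows that it is at least $1$. If $k=0$, then $F=E^\perp$ and $A\subset P_EA+P_FA$, so $c_n(p,q)=1$.

## 4. Subspaces meeting in a line

By (2.2), the volume of a zonotope is the $\ell_1$-norm of an exterior product of vectors. For the $\ell_2$-norm, the analogue of (1.2) is the Hadamard–Fischer inequality. We pass from one norm to the other by writing our forms as superpositions of forms with integer coefficients and using $|m|\le m^2$ for $m\in\mathbb Z$. These integer forms need not be products of vectors, so the Hadamard–Fischer inequality does not apply to them. It does apply to their Fourier transform.

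The comparison of sums of determinants with sums of their squares already appears in the unimodular setting, see [8, 14]. Likewise, (1.4) is proved in [2] by a reduction to $0/1$ vectors followed by matrix inequalities. The Laplace transform of a simplicial cone, formula (4.4) below, is a classical tool, see [4].

### 4.1. Two lemmas on exterior forms

Fix positive numbers $w_1,\dots,w_M$ with sum $1$, and put $w^I=\prod_{i\in I}w_i$. Let $\Lambda$ be the exterior algebra of $\mathbb C^M$. We denote the standard basis of $\mathbb C^M$ by $(\varepsilon_i)$ and the associated basis of $\Lambda$ by $(\varepsilon_I)_{I\subset[M]}$. For $\omega=\sum_I\omega_I\varepsilon_I$, define
$$\|\omega\|_1=\sum_Iw^I|\omega_I|,\qquad \|\omega\|_2^2=\sum_Iw^I|\omega_I|^2.$$
The second is the Hilbert norm induced on $\Lambda$ by the inner product $\langle f,g\rangle_w=\sum_i w_if_i\overline{g_i}$. The vector $\mathbf 1=\sum_i\varepsilon_i$ has norm one.

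We call $\omega$ *decomposable* if it is an exterior product of vectors, and *integral* if all $\omega_I$ belong to $\mathbb Z$. Clearly,
$$\|\omega\|_1\le\|\omega\|_2^2\qquad\text{for integral }\omega. \tag{4.1}$$

Let $\mathcal Z=\{\psi\in\Lambda:\mathbf 1\wedge\psi=0\}$. If $\lambda$ is a linear form on $\mathbb C^M$ with $\lambda(\mathbf 1)=1$, the interior product $\iota_\lambda$ satisfies $\iota_\lambda(\mathbf 1\wedge\psi)=\psi-\mathbf 1\wedge\iota_\lambda\psi$. Hence $\psi=\mathbf 1\wedge\iota_\lambda\psi$ for every $\psi\in\mathcal Z$. For $\chi,\psi\in\mathcal Z$, define
$$\chi*\psi=\chi\wedge\beta,\qquad\text{where }\beta\text{ is any form with }\psi=\mathbf 1\wedge\beta.$$
This does not depend on the choice of $\beta$: we can write $\chi=\alpha\wedge\mathbf 1$, and then $\chi\wedge\beta=\alpha\wedge\psi$. In particular, $\chi*\psi=\chi\wedge\iota_\lambda\psi$ for every $\lambda$ as above, and the product $*$ is bilinear.

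**Lemma 4.1.** *Let $\chi,\psi\in\mathcal Z$.*

1. *If $\chi$ and $\psi$ are integral, then so is $\chi*\psi$.*
2. *If $\chi$ is decomposable, then $\|\chi*\psi\|_2\le\|\chi\|_2\|\psi\|_2$.*

*Proof.* For statement 1, let $\lambda$ be the first coordinate. Then $\iota_\lambda\psi$ is integral, and so is $\chi\wedge\iota_\lambda\psi$.

For statement 2, let $\lambda=\langle\cdot,\mathbf 1\rangle_w$. Expanding $\psi$ in an orthonormal basis of $\mathbb C^M$ whose first vector is $\mathbf 1$ shows that $\|\iota_\lambda\psi\|_2\le\|\psi\|_2$. By the Gram–Schmidt process, $\chi=a\,g_1\wedge\dots\wedge g_r$ for some orthonormal basis $(g_i)$ of $\mathbb C^M$, with $|a|=\|\chi\|_2$. Multiplication by $g_1\wedge\dots\wedge g_r$ sends $g_J$ to $0$ if $J$ meets $[r]$, and to $g_{[r]\cup J}$ otherwise. It is therefore a contraction, and $\|\chi\wedge\iota_\lambda\psi\|_2\le\|\chi\|_2\|\psi\|_2$. $\square$

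We write points of $\mathbb R^{p+1}$ as $s=(s_0,\dots,s_p)$ and put $d\nu(s)=e^{-s_0}ds$.

**Lemma 4.2.** *Let $u_j=(1,x_j)\in\mathbb R^{p+1}$ for $j\in[M]$, and let $\omega=\sum_{|I|=p+1}\det(u_I)\,\varepsilon_I$. There is a measurable map $\chi:\mathbb R^{p+1}\to\mathcal Z$, taking finitely many values, all integral, and vanishing outside a set of finite $\nu$-measure, such that*
$$\int\chi(s)\,d\nu(s)=\omega,\qquad\int\|\chi(s)\|_2^2\,d\nu(s)=\|\omega\|_1, \tag{4.2}$$
*and, for every $\psi\in\mathcal Z$,*
$$\int\|\chi(s)*\psi\|_2^2\,d\nu(s)\le\|\omega\|_1\,\|\psi\|_2^2. \tag{4.3}$$

*Proof.* For $|I|=p+1$ with $\det(u_I)\ne0$, let $C_I$ be the convex cone generated by the vectors $u_j$, $j\in I$. Summing over these sets $I$, define
$$\chi(s)=\sum_I\operatorname{sign}(\det u_I)\,1_{C_I}(s)\,\varepsilon_I .$$
For $\zeta\in\mathbb C^{p+1}$, write $\zeta\cdot s=\sum_l\zeta_ls_l$. If $\operatorname{Re}(\zeta\cdot u_j)>0$ for all $j$, the change of variables $s=\sum_{j\in I}t_ju_j$ gives the absolutely convergent integral
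$$\int_{C_I}e^{-\zeta\cdot s}\,ds=\frac{|\det u_I|}{\prod_{j\in I}\zeta\cdot u_j}. \tag{4.4}$$
Taking $\zeta=(1,0,\dots,0)$, we get $\nu(C_I)=|\det u_I|$. This proves both identities in (4.2).

The function $G(s)=e^{-s_0/2}\chi(s)$ belongs to $L^1\cap L^2$, again by (4.4). For $\xi\in\mathbb R^{p+1}$, put $\zeta=(\frac12,0,\dots,0)+2\pi \mathrm i\,\xi$. Then $\operatorname{Re}(\zeta\cdot u_j)=\frac12$ for all $j$, and
$$\widehat G(\xi)=\int e^{-\zeta\cdot s}\chi(s)\,ds=\sum_{|I|=p+1}\det\Big(\frac{u_j}{\zeta\cdot u_j}\Big)_{j\in I}\,\varepsilon_I=g_0\wedge\dots\wedge g_p,$$
where $g_0,\dots,g_p\in\mathbb C^M$ are the rows of the matrix with columns $u_j/(\zeta\cdot u_j)$. Thus $\widehat G(\xi)$ is decomposable.

Moreover, $\sum_l\zeta_lg_l=\mathbf 1$, so $\mathbf 1\wedge\widehat G(\xi)=0$ for every $\xi$. Since the Fourier transform is injective, $\mathbf 1\wedge\chi(s)=0$ for almost every $s$. We redefine $\chi$ to be $0$ on the exceptional null set, so that it takes values in $\mathcal Z$.

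Finally, fix $\psi\in\mathcal Z$. By linearity, the Fourier transform of $s\mapsto G(s)*\psi$ is $\xi\mapsto\widehat G(\xi)*\psi$. Plancherel's theorem, used twice, and Lemma 4.1 give
$$\int\|\chi(s)*\psi\|_2^2\,d\nu(s)=\int\|\widehat G(\xi)*\psi\|_2^2\,d\xi\le\|\psi\|_2^2\int\|\widehat G(\xi)\|_2^2\,d\xi=\|\psi\|_2^2\int\|\chi(s)\|_2^2\,d\nu(s).$$
By (4.2), this is (4.3). $\square$

### 4.2. Zonoids in general dimension

**Theorem 4.3.** *Let $A$ be a zonoid in $\mathbb R^n$, and let $E,F$ be subspaces such that $E^\perp\subset F$ and $\dim(E\cap F)=1$. Then*
$$|A|\,|P_{E\cap F}A|\le|P_EA|\,|P_FA|.$$
*Thus $c_n(p,q)=1$ whenever $p+q=n-1$.*

*Proof.* If $E$ or $F$ is the whole space, the two sides are equal. Otherwise, choose orthonormal coordinates $(r,x,y)\in\mathbb R\times\mathbb R^p\times\mathbb R^q$ such that $E=\{x=0\}$ and $F=\{y=0\}$.

By continuity, we may take $A$ to be a zonotope whose generators have nonzero first coordinates. Changing the sign of a generator only translates $A$, and both sides of the inequality are homogeneous of degree $n+1$. We may therefore assume that
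$$A=\sum_{j=1}^Mw_j\,[0,(1,x_j,y_j)],\qquad w_j>0,\qquad |P_{E\cap F}A|=\sum_{j=1}^M w_j=1.$$
Let $\mathbf 1,X_1,\dots,X_p,Y_1,\dots,Y_q$ be the rows of the matrix with columns $(1,x_j,y_j)$, and put
$$\omega=\mathbf 1\wedge X_1\wedge\dots\wedge X_p,\qquad\eta=\mathbf 1\wedge Y_1\wedge\dots\wedge Y_q.$$
Then $\omega*\eta$ is the exterior product of all the rows. By (2.2),
$$|P_FA|=\|\omega\|_1,\qquad|P_EA|=\|\eta\|_1,\qquad|A|=\|\omega*\eta\|_1.$$

Apply Lemma 4.2 to the vectors $(1,x_j)$ and to the vectors $(1,y_j)$. This gives representations $\omega=\int\chi(s)\,d\nu(s)$ over $\mathbb R^{p+1}$ and $\eta=\int\psi(t)\,d\nu(t)$ over $\mathbb R^{q+1}$. Each form $\chi(s)*\psi(t)$ is integral by Lemma 4.1. Using successively the triangle inequality, (4.1), (4.3) and (4.2), we obtain
$$
\begin{aligned}
\|\omega*\eta\|_1&\le\iint\|\chi(s)*\psi(t)\|_1\,d\nu(s)\,d\nu(t)\\
&\le\iint\|\chi(s)*\psi(t)\|_2^2\,d\nu(s)\,d\nu(t)\\
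&\le\|\omega\|_1\int\|\psi(t)\|_2^2\,d\nu(t)=\|\omega\|_1\,\|\eta\|_1. \qquad\square
\end{aligned}
$$

### 4.3. Some consequences

By Theorem 4.3, all statements of Proposition 3.1 hold with the sharp constant $c=1$ when $k=1$. We give three further applications.

**Corollary 4.4.** *Let $S_1,\dots,S_m$ be sets with union $[n]$. Assume that, for $j\ge2$, the set $T_j=S_j\cap(S_1\cup\dots\cup S_{j-1})$ has at most one element. Then every zonoid $A$ in $\mathbb R^n$ satisfies*
$$|A|\prod_{j=2}^m|P_{T_j}A|\le\prod_{j=1}^m|P_{S_j}A|.$$
*In particular, for every tree on $[n]$, $n\geq 2$, with edge set $\mathcal T$,*
$$|A|\prod_{i=1}^n|P_{\{i\}}A|^{\deg(i)-1}\le\prod_{\{i,j\}\in\mathcal T}|P_{\{i,j\}}A|.$$

*Proof.* Put $U_j=S_1\cup\dots\cup S_j$. We claim that
$$|P_{U_j}A|\,|P_{T_j}A|\le|P_{U_{j-1}}A|\,|P_{S_j}A|.$$
If $|T_j|=1$, this is Theorem 4.3 for the zonoid $P_{U_j}A$. If $T_j=\emptyset$, it follows from $P_{U_j}A\subset P_{U_{j-1}}A+P_{S_j}A$. Induction on $j$ gives the first inequality.

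For the second, order the edges so that each new edge attaches one new vertex to the preceding ones. The singleton $\{i\}$ then occurs $\deg(i)-1$ times among the $T_j$. $\square$

The star with center $n$ gives (1.4).

**Corollary 4.5.** *Let $A,B$ be zonoids in $\mathbb R^n$, $n\ge3$, with $|A|>0$. Then (1.5) holds for every two-dimensional subspace $F$.*

*Proof.* By iteration and approximation, it suffices to treat $B=[0,z]$. Let $\mathbf v$ be an orthonormal basis of $F^\perp$. By (2.2),
$$|A+B|=|A|+D_A(z),\qquad|P_F(A+B)|=D_A(\mathbf v)+D_A(z,\mathbf v).$$
So (1.5) is equivalent to $|A|\,D_A(z,\mathbf v)\le D_A(z)D_A(\mathbf v)$, which holds because $c_n(1,n-2)=1$. $\square$

The same computation, together with Proposition 5.5 below, shows that (1.5) fails for some zonoids whenever $3\le\dim F\le n-1$.

For an integrable random vector $X$ in $\mathbb R^p$, let $\Delta(X)$ be the expected volume of the simplex whose vertices are $p+1$ independent copies of $X$.

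**Corollary 4.6.** *Let $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ be integrable random vectors with an arbitrary joint distribution. Then*
$$\Delta\big((X,Y)\big)\le\frac{p+q+1}{(p+1)(q+1)}\,\Delta(X)\,\Delta(Y).$$

*Proof.* By (2.4), the zonoid $\mathbb E[0,(1,X)]$ has volume $\Delta(X)/(p+1)$, and similarly for $Y$ and $(X,Y)$. Apply Theorem 4.3 to $\mathbb E[0,(1,X,Y)]$, whose projection onto the first axis is $[0,1]$. $\square$

## 5. Subspaces with a larger intersection

### 5.1. Almost extremal zonotopes

We now optimize the lengths of the generators of a zonotope and compare it with its projections along these generators. Hessians of log-concave polynomials were used to bound correlations in [11], and the passage from $n-1$ to $n$ is in the spirit of local-to-global arguments such as [12].

Assume that $k=n-p-q\ge2$. Fix nonzero vectors $z_1,\dots,z_M$ spanning $\mathbb R^n$, and lists $\mathbf u,\mathbf v$ of $p$ and $q$ vectors such that $(\mathbf u,\mathbf v)$ is independent. For $t\in(0,\infty)^M$, put $A_t=\sum_it_i[0,z_i]$ and $D_t=D_{A_t}$, and let
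$$R(t)=\frac{|A_t|\,D_t(\mathbf u,\mathbf v)}{D_t(\mathbf u)\,D_t(\mathbf v)},\qquad R=\sup_tR(t).$$
Then $0<R\le c_n(p,q)<\infty$. By approximation, $c_n(p,q)$ is the supremum of $R$ over all such data.

**Lemma 5.1.** *There are vectors $a,b,b',d\in[0,1]^M$, whose coordinates have sums $n$, $n-p$, $n-q$ and $k$ respectively, with the following properties.*

1. *$a_i+d_i=b_i+b_i'$ for all $i$.*
2. *$R\,a_id_i\le c_{n-1}(p,q)\,b_ib_i'$ for all $i$.*
3. *If $k=2$, then $d_i\le a_i$ for all $i$.*
4. *If $p=q=1$, then $2\sum_ig_i(a_i-d_i)-\sum_ia_ig_i^2\le4-2R$ for all $g\in\mathbb R^M$.*

*Proof.* Let $\mathbf x$ be one of the lists $\emptyset$, $\mathbf u$, $\mathbf v$, $(\mathbf u,\mathbf v)$. By (2.2), $D_t(\mathbf x)$ is a homogeneous polynomial in $t$ with nonnegative coefficients, affine in each variable, and $\partial_iD_t(\mathbf x)=D_t(z_i,\mathbf x)$. Denote by $a_i(t),b_i(t),b_i'(t),d_i(t)$ the four corresponding values of
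$$t_i\,\partial_i\log D_t(\mathbf x)=\frac{t_i\,D_t(z_i,\mathbf x)}{D_t(\mathbf x)}\in[0,1].$$
Euler's identity shows that their sums over $i$ are as stated.

The function $H(\tau)=\log R(e^{\tau_1},\dots,e^{\tau_M})$ is smooth and bounded above on $\mathbb R^M$. Hence, for $\delta>0$, the function $H(\tau)-\delta\sqrt{1+|\tau|^2}$ attains its maximum at some point $\tau^\delta$. We have $|\nabla H(\tau^\delta)|\le\delta$. Also $H(\tau^\delta)\ge H(\tau)-\delta\sqrt{1+|\tau|^2}$ for every $\tau$, so $H(\tau^\delta)\to\log R$ as $\delta\to0$.

By compactness, along some sequence $\delta\to0$, the four vectors evaluated at $t=(e^{\tau_i^\delta})_i$ converge. Call the limits $a,b,b',d$. Since $\partial_iH=a_i(t)+d_i(t)-b_i(t)-b_i'(t)$, property 1 follows.

Next, apply (3.1) in $z_i^\perp$ to the projections of $A_t$, $\mathbf u$ and $\mathbf v$. By (2.3), this gives
$$D_t(z_i)\,D_t(z_i,\mathbf u,\mathbf v)\le c_{n-1}(p,q)\,D_t(z_i,\mathbf u)\,D_t(z_i,\mathbf v).$$
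Multiplying by $t_i^2/(D_t(\mathbf u)D_t(\mathbf v))$, we get $R(t)a_i(t)d_i(t)\le c_{n-1}(p,q)\,b_i(t)b_i'(t)$. Property 2 follows in the limit.

If $k=2$, the list $(\mathbf u,\mathbf v)$ has $n-2$ elements. Since $c_n(1,n-2)=1$ by Theorem 4.3,
$$|A_t|\,D_t(z_i,\mathbf u,\mathbf v)\le D_t(z_i)\,D_t(\mathbf u,\mathbf v).$$
This says that $d_i(t)\le a_i(t)$, and gives property 3.

Finally, suppose that $\mathbf u=(u)$ and $\mathbf v=(v)$. Fix $t$ and define
$$L=\frac{|A_t|}{D_t(u)}[0,u]+\frac{|A_t|}{D_t(v)}[0,v],\qquad\Phi(x,r)=\log\Big|\sum_it_i(1+x_i)[0,z_i]+rL\Big|,$$
for $x_i>-1$ and $r\ge0$. The function $\Phi$ is concave by the Brunn–Minkowski inequality. It is the logarithm of a polynomial that is positive at the origin, so by continuity its Hessian at the origin is negative semidefinite. We compute this Hessian.

From $|A_t+rL|=|A_t|(1+2r+R(t)r^2)$, we get
$$\partial_r^2\Phi(0,0)=2R(t)-4.$$
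With $t_i'=t_i(1+x_i)$, we have
$$\partial_r\Phi(x,0)=\frac{|A_t|}{|A_{t'}|}\left(\frac{D_{t'}(u)}{D_t(u)}+\frac{D_{t'}(v)}{D_t(v)}\right),\qquad\text{so}\qquad\partial_i\partial_r\Phi(0,0)=b_i(t)+b_i'(t)-2a_i(t).$$
Let $I$ be a random $n$-element subset of $[M]$, chosen with probability $|\det z_I|\prod_{i\in I}t_i/|A_t|$. Then $\mathbb P(i\in I)=a_i(t)$ and $\Phi(x,0)=\log|A_t|+\log\mathbb E\prod_{i\in I}(1+x_i)$. Hence
$$\sum_{i,j}g_ig_j\,\partial_i\partial_j\Phi(0,0)=\operatorname{Var}\Big(\sum_{i\in I}g_i\Big)-\sum_ia_i(t)g_i^2\ge-\sum_ia_i(t)g_i^2.$$
Evaluating the Hessian on the vector $(g,-1)$, we conclude that
$$2\sum_ig_i\big(2a_i(t)-b_i(t)-b_i'(t)\big)-\sum_ia_i(t)g_i^2\le4-2R(t).$$
Passing to the limit with $g$ fixed and using property 1, we obtain property 4. $\square$

### 5.2. The case $k=2$

For $k=2$, the constant in (1.3) equals $\big(1+\frac{pq}{2n}\big)\big(1+\frac{pq}{n-1}\big)$. For zonoids, the second factor can be removed.

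**Theorem 5.2.** *If $p+q=n-2$, then $c_n(p,q)\le1+\frac{pq}{2n}$. In particular, $c_4\le9/8$.*

*Proof.* We use Lemma 5.1 and may assume that $R>1$. By Theorem 4.3, $c_{n-1}(p,q)=1$, so $4Ra_id_i\le4b_ib_i'$. Since $b_i+b_i'=a_i+d_i$, this can be written as
$$R\,(a_i-d_i)^2\ge(R-1)(a_i+d_i)^2+(b_i-b_i')^2.$$
As $a_i\ge d_i$, the number $\sqrt R\,(a_i-d_i)$ is at least the Euclidean norm of the vector
$$\big(\sqrt{R-1}\,(a_i+d_i),\ b_i-b_i'\big)\in\mathbb R^2.$$
Summing over $i$ and using the triangle inequality, we get
$$R\,(n-2)^2\ge(R-1)(n+2)^2+(p-q)^2.$$
Therefore
$$8nR\le(n+2)^2-(p-q)^2=4(p+2)(q+2)=8n+4pq. \qquad\square$$

**Corollary 5.3.** *All zonoids $A,B,C$ in $\mathbb R^4$ satisfy*
$$|A|\,|A+B+C|\le\frac98\,|A+B|\,|A+C|.$$

*Proof.* By approximation, assume that the three sets are zonotopes, with $B=\sum_i[0,u_i]$ and $C=\sum_j[0,v_j]$. By (2.2),
$$|A+B+C|=\sum_{|I|+|J|\le4}D_A(u_I,v_J),\qquad|A+B|\,|A+C|=\sum_{|I|,|J|\le4}D_A(u_I)\,D_A(v_J).$$
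It suffices to check that $|A|\,D_A(u_I,v_J)\le\frac98D_A(u_I)D_A(v_J)$ whenever $|I|+|J|\le4$. If $I$ or $J$ is empty, this is clear. Otherwise we use (3.1). It holds with $c=1$ if $|I|+|J|=4$, by the case $k=0$, and if $|I|+|J|=3$, by Theorem 4.3. It holds with $c=9/8$ if $|I|=|J|=1$, by Theorem 5.2. $\square$

### 5.3. The case of two hyperplanes

**Theorem 5.4.** *Let $n\ge4$. For every zonoid $A$ in $\mathbb R^n$ and all orthonormal vectors $u,v$,*
$$|A|\,|P_{\{u,v\}^\perp}A|\le\frac{6(n-1)}{3n+4}\,|P_{u^\perp}A|\,|P_{v^\perp}A|.$$

*Proof.* We use Lemma 5.1 with $p=q=1$. If $a_i=0$, letting $g_i\to-\infty$ in property 4 shows that $d_i=0$. We may thus restrict all sums to the indices with $a_i>0$. The choice $g_i=1-d_i/a_i$ in property 4 gives
$$\sum_i\frac{(a_i-d_i)^2}{a_i}\le4-2R.$$
By property 1, $4b_ib_i'\le(a_i+d_i)^2$. So property 2 yields
$$4R\,d_i\le c_{n-1}\frac{(a_i+d_i)^2}{a_i}=c_{n-1}\Big(\frac{(a_i-d_i)^2}{a_i}+4d_i\Big).$$
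Summing over $i$ and using $\sum_id_i=n-2$, we get
$$4R\,(n-2)\le c_{n-1}\big(4(n-1)-2R\big).$$
Divide by $2Rc_{n-1}$ and let $R$ approach $c_n$. This gives
$$\frac{2(n-1)}{c_n}\ge\frac{2(n-2)}{c_{n-1}}+1.$$
By Theorem 5.2, $6/c_4\ge16/3$. By induction, $2(n-1)/c_n\ge n+\frac43$ for all $n\ge4$, which is the claim. $\square$

### 5.4. Lower bounds

The strict inequality $c_n>1$ for $n\ge4$ is due to [8, 14]. The next two examples give larger ratios. The first is built from three planes through a common line, a pattern that also occurs in the matroid examples of [8, 11].

**Proposition 5.5.** *If $p,q\ge1$ and $n-p-q\ge2$, then $c_n(p,q)\ge16/15$.*

*Proof.* Let $Q=[-1,1]^3$ and $f(y)=\sum_{j=1}^3(1-y_j^2)$, and consider
$$A=\{(s,y)\in\mathbb R\times Q:\ |s|\le f(y)\}\subset\mathbb R^4.$$
This is the sum of the three centrally symmetric planar convex sets $\{(s,re_j):|s|\le1-r^2\}$, so it is a zonoid. Take $u=(1,0,0,0)$ and $v=(0,1,1,1)$. Then
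$$|A|=2\int_Qf=32,\qquad D_A(u)=|Q|=8,\qquad D_A(u,v)=D_Q\big((1,1,1)\big)=12.$$
The boundary of $A$ consists of the graphs of $\pm f$ and of six facets, each of volume $32/3$, on which $|\langle v,N\rangle|=1$. Cauchy's formula gives
$$D_A(v)=2\int_Q|y_1+y_2+y_3|\,dy+32.$$
The sum of three independent uniform variables on $[-1,1]$ has density $(3-x^2)/8$ for $|x|\le1$ and $(3-|x|)^2/16$ for $1\le|x|\le3$. Its first absolute moment is therefore $13/16$. Thus $D_A(v)=13+32=45$, and
$$\frac{|A|\,D_A(u,v)}{D_A(u)\,D_A(v)}=\frac{32\cdot12}{8\cdot45}=\frac{16}{15}.$$

In general, replace $A$ by $A\times[0,1]^{n-4}$. Append $p-1$ of the new coordinate vectors to $u$, and $q-1$ others to $v$. This is possible since $p+q-2\le n-4$, and it leaves the four quantities unchanged. $\square$

Taking $B=[0,tu]$ and $C=[0,tv]$ with $t\to\infty$ shows that the factor $9/8$ in Corollary 5.3 cannot be replaced by a number smaller than $16/15$.

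**Proposition 5.6.** *For $n\ge3$, one has $c_n\ge\frac{\pi^2}{8}\cdot\frac{n-1}{n}$.*

*Proof.* Let $W=\{z\in\mathbb C^n:z_{n+1-j}=\overline{z_j}\text{ for all }j\}$. Since $\mathbb C^n=W\oplus \mathrm iW$, we can identify the real space $W$ with $\mathbb R^n$ so that the real and complex determinants of $n$ vectors of $W$ have the same modulus. The vectors
$$\gamma(\theta)=\big(e^{\mathrm i(j-\frac{n+1}2)\theta}\big)_{j=1}^n,\qquad u=e_1+e_n,\qquad v=\mathrm i(e_1-e_n)$$
belong to $W$. Let $\theta_1,\theta_2,\dots$ be independent and uniform on $[0,2\pi]$, and let $A=\mathbb E[0,\gamma(\theta_1)]$.

Put $\Pi_m=\prod_{j<l\le m}|e^{\mathrm i\theta_j}-e^{\mathrm i\theta_l}|$. Dyson's integral (see [6]) states that
$$J_m:=\frac{\mathbb E\,\Pi_m}{m!}=\frac{\Gamma(1+m/2)}{m!\,\Gamma(3/2)^m}.$$
By (2.4) and Vandermonde's formula, $|A|=J_n$. Since $u\wedge v=-2\mathrm i\,e_1\wedge e_n$, we also have $D_A(u,v)=2J_{n-2}$.

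For $x\in\{u,v\}$, expansion along the column $x$ gives
$$|\det(x,\gamma(\theta_1),\dots,\gamma(\theta_{n-1}))|=\Pi_{n-1}\,\big|e^{\mathrm i(\theta_1+\dots+\theta_{n-1})}\pm1\big|.$$
A common rotation of the angles preserves their joint law and $\Pi_{n-1}$, and the average of the last factor over these rotations is $4/\pi$. Hence $D_A(u)=D_A(v)=\frac4\pi J_{n-1}$, and
$$c_n\ge\frac{\pi^2}8\cdot\frac{J_nJ_{n-2}}{J_{n-1}^2}=\frac{\pi^2}8\cdot\frac{n-1}n\cdot\frac{\Gamma(\frac n2+1)\,\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)^2}.$$
The last fraction is at least $1$ because $\Gamma$ is log-convex. $\square$

This completes the proof of (1.7). The upper bound there tends to $2$ and the lower bound to $\pi^2/8$, so the following question remains open. Theorems 4.3 and 5.2 answer it affirmatively for $n=3$ and $n=4$.

**Question 5.7.** *Does $c_n\le\frac{3(n-1)}{2n}$ hold for every $n\ge3$?*
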